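\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Dom{\mathcal D}
\def\A{\mathcal A}
\def\Sw{\mathcal S}
\def\Po{\mathcal P}
\def\Nb{\mathcal N}
\def\X{\mathcal X}
\def\E{\mathfrak E}
\def\eps{\varepsilon}
\def\ip#1{\langle#1\rangle}
\def\set#1{\{#1\}}
\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Adjoints and boundary value problems for elliptic wedge operators}
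\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed extensions, and their adjoints, of elliptic wedge operators $A\in x^{-\nu}\diff^m_e$ of arbitrary order whose indicial roots may vary, branch, and differ by integers along the edge. The normal families of $A$ and $A^\star$ are assumed injective on their minimal domains. With no condition on the roots, we characterize the minimal domain and find an explicit core for the maximal one. When the roots avoid the two critical lines, we identify $\Dom_{\max}/\Dom_{\min}$ with a space of distributions on the edge, construct the Calder\'on projector, prove Green's formula, and show that a pseudodifferential boundary problem is Fredholm exactly when it satisfies a Shapiro--Lopatinskii condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact manifold with boundary and $A$ a differential operator which is elliptic in the interior. Fix a Hilbert space $H$ of square integrable sections and let $A^\star$ be the formal adjoint. The closed operators defined by $A$ have domains between $\Dom_{\min}(A)$, the closure of the test sections in the graph norm, and $\Dom_{\max}(A)=\set{u\in H: Au\in H}$. They correspond to the closed subspaces of
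\[
 \mathcal E(A)=\Dom_{\max}(A)/\Dom_{\min}(A),
\]
and adjoints correspond to annihilators for the pairing
\[
 [u,v]_A=(Au,v)-(u,A^\star v).
\]
To use this one has to know what $\mathcal E(A)$ and the pairing are. If $A$ is smooth and elliptic up to the boundary, the answer is given by Cauchy data and the Calder\'on projector; see Seeley \cite{Se}, B\"ar and Ballmann \cite{BB}, and Bandara, Goffeng and Saratchandran \cite{BGS}. If $A$ is a cone operator, then $\mathcal E(A)$ is finite dimensional by Lesch \cite{Le}, and the pairing was computed by Gil and Mendoza \cite{GM}. This paper treats wedge operators, the class of which these are the two extreme cases.

Thus $\partial M$ is fibered over a closed manifold $Y$, the edge, with fiber $Z$. With $x$ a boundary defining function, $y$ coordinates on $Y$ and $z$ on $Z$, the operator is $A=x^{-\nu}P$, $\nu>0$, where
\[
 P=\sum_{j+|\alpha|+|\beta|\le m}a_{j\alpha\beta}(x,y,z)\,(xD_y)^\alpha(x\partial_x)^jD_z^\beta
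\]
is an elliptic edge operator in the sense of Mazzeo \cite{Ma}. The Laplacians of metrics with edge singularities are examples with $\nu=m=2$. We take $H=x^{-\nu/2}L^2_b$. Setting $x=0$ in the coefficients and replacing $D_y$ by $\eta$ gives the normal family $P_\wedge(y,\eta)$. The indicial roots at $y$ are the exponents $s$ of the solutions $x^s\phi(z)$ of $P_\wedge(y,0)u=0$. Two conditions occur throughout the subject:
\begin{enumerate}
\item[(N)] for $\eta\ne0$ the normal families of $A$ and $A^\star$ are injective on their minimal domains;
\item[(S)] no indicial root lies on the lines $\Re s=\pm\nu/2$.
\end{enumerate}
Both hold for regular elliptic operators. Neither prevents the roots from moving and branching as $y$ varies.

Under these conditions Gil, Krainer and Mendoza \cite{GKM} proved that $\Dom_{\min}(A)$ is the edge Sobolev space $x^{\nu/2}H^m_e$. Krainer and Mendoza showed that the roots in the strip $|\Re s|<\nu/2$ define a vector bundle $T\to Y$, the trace bundle \cite{KM1}, and introduced Sobolev spaces of variable order adapted to it \cite{KM2}. With these they built a theory of boundary value problems for $m=\nu=1$ \cite{KM3}. They present it as the first order case of a long-standing problem and leave higher orders open, pointing out that $\Dom_{\max}(A)$ is then no longer stable under multiplication by functions of $y$. They later described one extension of second order operators, the Friedrichs extension \cite{KM4}. For higher order operators with \emph{constant} roots there are the theories of Mazzeo and Vertman \cite{MV} and, when $Z$ is a point, Usula \cite{Us}. See also \cite{KSS,Sei} for work within Schulze's calculus \cite{Sch}.

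We solve the problem for every $m$ and $\nu$, assuming only (N) and (S). The main result is Theorem~\ref{Main}. There is a local trace map $\gamma$ on $\Dom_{\max}(A)$, with values in the distributional sections of $T$, and an invertible pseudodifferential operator $V$ on $Y$, such that $\Gamma=V\gamma$ gives an exact sequence
\[
 0\to\Dom_{\min}(A)\to\Dom_{\max}(A)\xrightarrow{\ \Gamma\ }
 CH^{-\nu/2}(Y;T)\oplus(1-C)H^{\nu/2}(Y;T)\to0 .
\]
Here $C$ is a classical pseudodifferential projection onto the Cauchy data of the solutions of $Au=0$. The pairing is $[u,v]_A=(J\Gamma u,\Gamma^\star v)$, where $J$ is an invertible classical operator of order zero whose principal symbol is the pairing of \cite{GM} for the normal family. This describes all closed extensions and their adjoints. Theorem~\ref{Fredholm} then shows that a Shapiro--Lopatinskii condition is necessary and sufficient for a pseudodifferential boundary problem to be Fredholm. It also gives the regularity of solutions, the adjoint problem, and a reduction of the index to $Y$.

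The operator $V$ carries a phenomenon that is absent in first order. Its symbol is computed in Theorem~\ref{SymbolV}: it is the variable order reduction of \cite{KM2} followed by a unipotent factor. That factor is the identity if no two roots in the strip differ by a positive integer. In general it is unbounded, and the natural space of traces need not be a Sobolev space of variable order. Example~\ref{Resonance} shows that this happens already for $\partial_x^2+\partial_y^2+x^{-1}\partial_y$.

Part of the theory needs no condition at all on the roots. In Section~\ref{Formal} we construct formal solutions by Frobenius' method. In Section~\ref{Minimal} we prove, under (N) alone, that
\[
 \Dom_{\min}(A)=\Dom_{\max}(A)\cap\bigcap_{a<\nu/2}x^aH^m_e,
\]
and that the formal solutions are dense in $\mathcal E(A)$. For cone operators the formula is \cite[Proposition 3.6]{GM}. The proof there uses a gap between the line $\Re s=\nu/2$ and the roots inside the strip, and on an edge there is no such gap when roots cross the line. We use instead an induction on the number of roots on the line. We do not determine the space of Cauchy data in the presence of such crossings. Condition (S) is assumed in Section~\ref{Trace}, where $\gamma$ is defined, in Section~\ref{Poisson}, which constructs Poisson operators and $V$, and in Sections~\ref{Cauchy} and \ref{Elliptic}, which contain the main theorems. Section~\ref{Examples} has applications and examples.

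The choice $H=x^{-\nu/2}L^2_b$ is the normalization of \cite{GM}; any other weight is reduced to it by conjugating with a power of $x$. Since $\nu$ is independent of $m$, the results apply to $P$ acting between any two weights $a<a'$, as in \cite{MV}. We write $x^s$ where \cite{GM} has $x^{i\sigma}$.

\section{Geometric preliminaries}\label{SetUp}

We assume $m\ge1$, $q=\dim Y\ge1$, and, to simplify the notation, that $Y$ is connected. Fix a collar $[0,2)\times\partial M$ with first coordinate $x$. Over it the $b$-density is taken to be the product of $dx/x$ and a density on $\partial M$, and the Hermitian bundles between which $P$ acts are identified with pullbacks from $\partial M$. These bundles are omitted from the notation. Fix a Riemannian metric on $Y$; the fibers then inherit densities. The $L^2_b$ pairing, on $M$ or on a fiber $Z^\wedge=(0,\infty)\times Z$, is written $\ip{\cdot,\cdot}$, and $P^\star$ is the formal adjoint of $P$ for it. Then $A^\star=x^{-\nu}P^\star$ and
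\[
 [u,v]_A=\ip{Pu,v}-\ip{u,P^\star v}.
\]
A star $\star$ marks objects belonging to $A^\star$, while $*$ denotes adjoints. We fix $\omega\in C_c^\infty([0,1))$, real and equal to $1$ near $0$.

The spaces $x^aH^k_e$ on $M$ are defined with the vector fields $x\partial_x$, $x\partial_y$, $\partial_z$. By $\A^a$ we mean the sections that remain in $x^aL^2_b(M)$ under all products of $x\partial_x$, $\partial_y$, $\partial_z$. The spaces $x^aH^k_b$ always refer to the whole cylinder $Z^\wedge$ and the vector fields $x\partial_x$, $\partial_z$. A chart is a coordinate neighborhood $U\subset Y$ over which the fibration and the bundles are trivialized. For a Hilbert space $X$, the space $H^{-\infty}(U;X)$ consists of the distributions that belong locally to some $H^t(\R^q;X)$. Pseudodifferential operators on $Y$ are of type $(1,0)$ unless otherwise stated, and $\equiv$ means equality modulo smoothing operators.

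We use three standard consequences of ellipticity.

\smallskip
\emph{The small parametrix} \cite[Section 3]{Ma}. There is an operator $P^-$, bounded from $x^aH^k_e$ to $x^aH^{k+m}_e$ for all $a$ and $k$, such that $PP^--1$ and $P^-P-1$ map $x^aL^2_b$ to $x^aH^\infty_e$. Test sections are dense in $x^aH^k_e$, and $x^aH^1_e\subset x^{a'}L^2_b$ is compact if $a>a'$. In particular
\[
 x^{\nu/2}H^m_e\subset\Dom_{\min}(A)\subset\Dom_{\max}(A)\subset x^{-\nu/2}H^m_e .
\]

\emph{The indicial operator} \cite{Ma,Sch}. Write $I=P_\wedge(y,0)=\hat I(y,x\partial_x)$. The family $\hat I(y,\zeta)$ on $Z$ has a finitely meromorphic inverse whose poles are the roots at $y$. It is elliptic with parameter in vertical strips, locally uniformly in $y$. Call $a\in\R$ \emph{regular} at $y$ if no root at $y$ has real part $a$. This is an open condition on $y$. If it holds, $I:x^aH^{k+m}_b\to x^aH^k_b$ has an inverse $G_a$, the Mellin multiplier $\hat I^{-1}$ on the line $\Re\zeta=a$, and $G_a$ is smooth in $y$. The roots of $P^\star$ are the numbers $-\bar s$ with $s$ a root of $P$.

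\smallskip
\emph{The normal family} \cite[Section 5]{Ma}, \cite{Sch}, \cite[Section 4]{GKM}. Let $\mathcal K^{k,a}=\bigcap_{l=0}^kx^{a-l}H^{k-l}_b$ and $\Sw^a=\bigcap_k\mathcal K^{k,a}$. If $\eta\ne0$ and $a$ is regular at $y$, then
\begin{equation}\label{NormalFredholm}
 P_\wedge(y,\eta):\mathcal K^{k+m,a}\to\mathcal K^{k,a}
\end{equation}
is Fredholm for each $k$. Its kernel lies in $\Sw^a$, and its range is the annihilator of the kernel of $P_\wedge^\star(y,\eta)$ in $\Sw^{-a}$.

\smallskip
We often write $\eta$ for $(y,\eta)$. With $\kappa_\rho u(x)=u(\rho x)$ we have $P_\wedge(\rho\eta)=\kappa_\rho P_\wedge(\eta)\kappa_\rho^{-1}$. In view of \cite[Proposition 3.6]{GM}, condition (N) says:
\begin{equation}\label{N}
 \text{for $\eta\ne0$, both $P_\wedge(\eta)$ and $P_\wedge^\star(\eta)$ are injective on }\bigcap_{a<\nu/2}\Sw^a .
\end{equation}
\emph{This is assumed from now on.}

For $a<a'$ let $T_y^{a,a'}$ be the finite dimensional space of solutions of $I\tau=0$ at $y$ of the form $\sum\tau_{sl}(z)x^s\log^lx$ with $a<\Re s<a'$. The operator $g=x\partial_x$ acts on it, with the roots in this strip as eigenvalues, and $\kappa_\rho=\rho^g$ there. The first assertion below is from \cite{KM1}, and the pairing in the last is that of \cite{GM}.

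\begin{lemma}\label{Bundle}
Let $a<a'$ be regular throughout $U$. The spaces $T^{a,a'}_y$ form a smooth vector bundle over $U$. Locally there are smooth sections $\tau_j$ of $T^{a,a'}$ and $\tau_j^\star$ of $T_\star^{-a',-a}$ such that
\begin{equation}\label{Difference}
 (G_a-G_{a'})f=\sum_j\ip{f,\tau_j^\star}\tau_j,\qquad f\in x^aH^0_b\cap x^{a'}H^0_b .
\end{equation}
The pairing $\ip{I(\omega\tau),\tau^\star}$ of $T^{a,a'}$ and $T_\star^{-a',-a}$ is nondegenerate on each fiber.
\end{lemma}

\begin{proof}
By the residue theorem $G_a-G_{a'}$ has values in $T_y^{a,a'}$. If $\tau$ is in this space, then $G_a[I,\omega]\tau=\omega\tau$ and $G_{a'}[I,\omega]\tau=(\omega-1)\tau$. So $(G_a-G_{a'})[I,\omega]$ is a smooth family of projections of $x^aH^k_b+x^{a'}H^k_b$ onto $T_y^{a,a'}$ for every $k\ge m$. This gives the bundle.

Let $\tau_j$ be a local frame, and let $h_j\in C_c^\infty(Z^\wedge)$ be dual to it and smooth in $y$. Then \eqref{Difference} holds with $\tau_j^\star=(G^\star_{-a}-G^\star_{-a'})h_j$. Taking $f=I(\omega\tau)$ shows that $\tau=0$ if it pairs to zero with every $\tau^\star$. The roles can be exchanged because $\ip{[I,\omega]\tau,\tau^\star}=-\ip{\tau,[I^\star,\omega]\tau^\star}$.
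\end{proof}

\section{Formal solutions}\label{Formal}

Fix an integer $N\ge\max(m,\nu)$ and a number $0<\eps\le1/10$. By Taylor's formula
\[
 P=\sum_{k=0}^Nx^kP_k(x\partial_x)+x^{N+1}\tilde P,\qquad P_0=\hat I .
\]
Here $P_k(\zeta)$ is a differential operator on $\partial M$ of order at most $k$ in $D_y$, and $\tilde P$ is a polynomial of degree $m$ in $x\partial_x,D_y,D_z$ with smooth coefficients. The symbol of order $k$ of $P_k$ in the variable $y$ is the coefficient of $x^k$ in $P_\wedge$.

Let $s$ be a root at $y_0$ with $-\nu/2<\Re s\le\nu/2$. Choose a closed disc $\Delta\subset\set{\Re\zeta>-\nu/2}$ with center $s$ and radius at most $\eps$, such that no disc $\Delta+k$, $0\le k\le N$, contains a root at $y_0$ other than possibly its center. Choose a chart $U\ni y_0$ so small that for $y\in U$ the circles $\partial\Delta+k$ carry no roots, and those discs that were free of roots remain so. Let $T_s\to U$ be the spectral subbundle for $g$ corresponding to $\Delta$. For $c\in C_c^\infty(U;T_s)$ and $\zeta\in\partial\Delta$ put
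\begin{equation}\label{Frobenius}
\begin{gathered}
 v_0(\zeta)=\big((\zeta-g)^{-1}c\big)\big|_{x=1},\qquad
 v_k(\zeta)=-\hat I(\zeta+k)^{-1}\sum_{l=1}^kP_l(\zeta+k-l)v_{k-l}(\zeta),\\
 \E_sc=\frac{\omega(x)}{2\pi i}\sum_{k=0}^N\oint_{\partial\Delta}x^{\zeta+k}v_k(\zeta)\,d\zeta .
\end{gathered}
\end{equation}
Contour integrals are the usual way to make branching asymptotics smooth in a parameter; see \cite{CD,Sch}. The term with $k=0$ is $\omega c$, and the $k$-th term is a differential operator of order at most $k$ in $y$ applied to $c$. Near $x=0$ the powers $x^{\zeta+k}$ with $k\le N$ cancel in $P\E_sc$. Hence
\begin{equation}\label{FormalProps}
 \E_sc\in\A^{-\nu/2},\qquad \E_sc-\omega c\in\A^{\Re s+1-2\eps},\qquad P\E_sc\in\A^{\nu/2}.
\end{equation}

\begin{definition}
The space $\mathcal F(A)\subset\Dom_{\max}(A)$ of \emph{formal solutions} is the span of the sections $\E_sc$, for all $y_0$, $s$ and $c$.
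\end{definition}

Pairing with formal solutions of the adjoint detects the terms of an expansion one narrow strip at a time.

\begin{lemma}\label{Step}
Let $a<a'\le a+1$ be regular throughout $U$. Suppose $u\in H^{-\infty}(U;x^aH^m_b)$ vanishes for $x\ge1$ and $Pu\in H^{-\infty}(U;x^{a'}H^0_b)$. Let $d\in C_c^\infty(U;T_\star^{-a',-a})$, and let $v$ be compactly supported over $[0,2)\times U$ with $v-\omega d\in\A^{-a}$. Then
\begin{equation}\label{StepPairing}
 \ip{Pu,v}-\ip{u,P^\star v}=\ip{Iu,d}.
\end{equation}
If $\ip{Iu,d}=0$ for all such $d$, then $u\in H^{-\infty}(U;x^{a'}H^m_b)$.
\end{lemma}

\begin{proof}
The operator $P-I$ is $x$ times a polynomial in $x\partial_x,D_y,D_z$ with smooth coefficients. So $Iu\in H^{-\infty}(U;x^{a'}H^0_b)$, $v\in\A^{-a'}$ and $P^\star v\in\A^{-a}$, and all three pairings are defined. The left side of \eqref{StepPairing} vanishes if $v\in\A^{-a}$. We may therefore take $v=\omega'd$, where the cutoff $\omega'$ equals $1$ near $[0,1]$. Since $a+1\ge a'$, we can integrate by parts in the terms containing $P-I$, and they cancel. Finally $I^\star v=0$ on the support of $u$. This proves \eqref{StepPairing}. If its right side always vanishes, \eqref{Difference} gives $u=G_aIu=G_{a'}Iu$.
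\end{proof}

The same lemma holds on a single fiber, with $P_\wedge(\eta)$ in place of $P$ and with any number of derivatives. In particular, \eqref{N} implies that $P_\wedge(y,\eta)$ is injective on $\Sw^b$ whenever $b\le\nu/2$ and no root at $y$ satisfies $b\le\Re s<\nu/2$.

\section{The minimal domain}\label{Minimal}

On $(0,\infty)\times\R^q\times Z$ let $x^bH^{k,t}_e$ be the space of those $u$ for which $\ip{D_y}^tu\in x^bH^k_e$.

\begin{lemma}\label{Tangential}
Let $b\le\nu/2$ be regular at $y_0$, and suppose no root at $y_0$ satisfies $b\le\Re s<\nu/2$. Then $(0,y_0)$ has a neighborhood $O$ in $[0,1)\times\R^q$ with the following property. If, locally over $O$, $u\in x^bH_e^{m,t'}$ for some $t'$ and $Pu\in x^bH_e^{0,t}$, then $u\in x^bH^{m,t}_e$ locally over $O$.
\end{lemma}

\begin{proof}
The operators \eqref{NormalFredholm} with $y=y_0$, $a=b$, $k=0$ and $|\eta|=1$ are injective and Fredholm, hence uniformly bounded below. Homogeneity and Plancherel's theorem give
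\begin{equation}\label{Apriori}
 \|u\|_{x^bH^m_e}\le C\|P'u\|_{x^bL^2_b},\qquad u\in x^bH^m_e,
\end{equation}
for $P'=P_\wedge(y_0,D_y)$. The estimate survives a uniformly small change of the coefficients. So it holds for an operator $P'$ that equals $P$ over a small neighborhood $O$ and $P_\wedge(y_0,D_y)$ outside a larger one.

By iteration we may assume $t'=t-1$. For $\varphi\in C_c^\infty(O)$ we have $[P,\varphi]\in x\diff_e^{m-1}$, so $[P,\varphi]u\in x^{b+1}H_e^{1,t-1}$. Thus $P'\varphi u\in x^bH_e^{0,t}$. Apply \eqref{Apriori} to $\lambda_h\varphi u$, where $\lambda_h=\ip{D_y}^t\ip{hD_y}^{-1}$. The commutators of $\lambda_h$ with the coefficients are bounded from $H^{t-1}(\R^q)$ to $L^2(\R^q)$, uniformly in $x$, $z$ and $0<h\le1$. Now let $h\to0$.
\end{proof}

\begin{theorem}\label{DomMin}
Assume \textup{(N)}. For $u\in\Dom_{\max}(A)$ the following are equivalent:
\begin{enumerate}
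\item $u\in\Dom_{\min}(A)$;
\item $[u,v]_A=0$ for all $v\in\mathcal F(A^\star)$;
\item $u\in x^aH^m_e$ for all $a<\nu/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), fix $y_0$, and let $b<\nu/2$ be as in Lemma~\ref{Tangential}. Choose $a_0<\dots<a_n=b$, regular at $y_0$ and with steps at most $1/2$, such that $a_0\le-\nu/2$ and no root at $y_0$ satisfies $a_0\le\Re s<-\nu/2$. Over a small neighborhood $U$ of $y_0$ each $T_\star^{-a_l,-a_{l-1}}$ is a sum of bundles $T_s^\star$ from Section~\ref{Formal}. By \eqref{FormalProps}, each compactly supported smooth section $d$ of it has a $v\in\mathcal F(A^\star)$ with $v-\omega d\in\A^{-a_{l-1}}$. Applying Lemma~\ref{Step} $n$ times gives $\omega u\in H^{-\infty}(U;x^bH^m_b)$, and Lemma~\ref{Tangential} gives $u\in x^bH^m_e$ near the fiber over $y_0$. Since $b$ can be taken arbitrarily close to $\nu/2$ and $Y$ is compact, (3) follows.

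It remains to show that (3) implies (1). Conjugate by $x^{\nu/2}$, so that the critical line becomes $\Re s=0$. The graph norm is now $\|u\|_{x^{-\nu}L^2_b}+\|Pu\|_{L^2_b}$, and $H^m_e\subset\Dom_{\min}$. Subtracting $P^-Pu\in H^m_e$ from $u$, we may assume that $u$ belongs to
\[
 \mathcal U=\Big\{u\in\bigcap_{a<0}x^aH^m_e: Pu\in H^1_e\Big\}.
\]
This space is stable under multiplication by cutoff functions $\varphi(x,y)$, because $[P,\varphi]\in x\diff^{m-1}_e$.

Let $r(y)$ be the number of purely imaginary roots at $y$, counted as eigenvalues of $g$ with algebraic multiplicity. We prove by induction on $r=r(y_0)$ that the elements of $\mathcal U$ supported over a small neighborhood $O$ of $(0,y_0)$ belong to $\Dom_{\min}$. A partition of unity then finishes the proof.

\emph{Reduction to a scalar equation.} Choose $0<\delta<\min(1/2,\nu)$ so that no root at $y_0$ has $0<|\Re s|\le\delta$. Choose a chart $U\ni y_0$ over which the roots with $|\Re s|\le\delta$ satisfy $|\Re s|<\delta/4$. Let $O\subset\set{\omega=1}\times U$ be as in Lemma~\ref{Tangential} with $b=-\delta$. Let $u\in\mathcal U$ have compact support over $O$, and let $Y_1\subset U$ be the projection of its support. Put
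\[
 \mathcal W^k=H^\delta(\R^q;x^{-\delta}H^k_b).
\]
Since $Pu\in H^1_e$ is supported in $x\le1$, it lies in $\mathcal W^0$. Hence $u\in x^{-\delta}H^{m,\delta}_e$ by Lemma~\ref{Tangential}. Every term of $P-I$ contains a factor $x$ or $xD_y$, and $|x\eta|\le|x\eta|^\delta\ip{x\eta}$. It follows that
\[
 f=Iu\in L^2_b\cap\mathcal W^0 .
\]

Let $p(y,\zeta)$ be the characteristic polynomial of $g$ on $T^{-\delta,\delta}$. It has degree $r$ and smooth coefficients. It annihilates $T^{-\delta,\delta}$, which contains the residues of $x^\zeta\hat I(y,\zeta)^{-1}\phi$, $\phi\in L^2(Z)$, in the strip $|\Re\zeta|\le\delta$. So $p\hat I^{-1}$ is holomorphic in this strip. Let $\Phi$ be the corresponding Mellin multiplier. It is smooth in $y$, and for $|a|\le\delta$ it satisfies
\[
 \|\Phi w\|_{x^aH^m_b}\le C\sum_{j\le r}\|(x\partial_x)^jw\|_{x^aH^0_b}.
\]
Let $w$ be the solution of $p(y,x\partial_x)w=f$ that vanishes for $x\ge1$. It is given by the multiplier $1/p$ on any line $\Re\zeta=a\le-\delta/2$. Therefore
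\begin{equation}\label{wBounds}
 (x\partial_x)^jw\in x^{-\delta/2}L^2_b\cap\mathcal W^0\quad(j\le r),\qquad u=\Phi w .
\end{equation}

\emph{Mollification.} Let $S$ be convolution in $y$ with $x^{-q}\phi(y/x)$, where $\phi\in C_c^\infty(\R^q)$ has integral $1$ and small support. Thus $S=\hat\phi(xD_y)$. The multiplier $1-\hat\phi(x\eta)$, and the multipliers $(x\eta)^\alpha(x\partial_x)^j\hat\phi(x\eta)$ with $j+|\alpha|\ge1$, are bounded and $O(|x\eta|^\delta)$. The commutator of $S$ with a smooth function has norm $O(x)$ on $L^2(\R^q)$. Consequently $\omega(u-Su)\in H^m_e$, and for $h$ supported over $Y_1$,
\begin{equation}\label{Mollifier}
\begin{gathered}
 \|\omega Sh\|_{x^aH^m_e}\le C\|h\|_{L^2(\R^q;x^aH^m_b)},\\
 \|\omega(PS-SI)h\|_{L^2_b}\le C\|h\|_{\mathcal W^m}.
\end{gathered}
\end{equation}
If $r=0$, then $u=\Phi f\in L^2(\R^q;H^m_b)$. So $\omega Su$ and $u$ lie in $H^m_e$, and the induction starts.

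\emph{The inductive step.} Let $r\ge1$ and let $Y_0$ be the compact set of $y\in Y_1$ at which all zeros of $p(y,\cdot)$ are imaginary. On $Y_1\setminus Y_0$ we have $r(y)<r$, so we may assume $Y_0\ne\varnothing$. If $p(y,s)=0$ and $y'\in Y_0$, then
\begin{equation}\label{NearAxis}
 |\Re s|^r\le|p(y',s)|\le C|y-y'| .
\end{equation}
For large $L$ choose $\chi_L(y)$, equal to $1$ near $Y_0$ and supported within distance $L^{-r}$ of $Y_0$, with derivatives of order $k$ bounded by $C_kL^{rk}$. Let $\psi_L(x)=\psi(-L^{-1}\log x)$, where $\psi$ is smooth, $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Define
\[
 h_L=\Phi(\psi_Lw),\qquad u_L=\omega\chi_LSh_L .
\]
Then
\[
 u-u_L=(1-\chi_L)u+\omega\chi_L(u-Su)+\omega\chi_LS\Phi\big((1-\psi_L)w\big).
\]
The first term is in $\Dom_{\min}$ by the inductive hypothesis. The second is in $H^m_e$. So is the third, because $(1-\psi_L)w$ is supported in $e^{-2L}\le x\le1$. Thus $u-u_L\in\Dom_{\min}$.

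By \eqref{wBounds}, $h_L$ is bounded in $\mathcal W^m$ and is $O(e^{-\delta L/2})$ in $L^2(\R^q;x^{-\delta}H^m_b)$. In particular $u_L\to0$ in $x^{-\nu}L^2_b$. Moreover,
\[
 Pu_L=[P,\omega\chi_L]Sh_L+\omega\chi_L(PS-SI)h_L+\omega\chi_LS\big(\psi_Lf+[p,\psi_L]w\big).
\]
The first term is $O(L^{rm}e^{-\delta L/2})$ in $L^2_b$, and the second is bounded by \eqref{Mollifier}. For the last we use
\[
 [p,\psi_L]w=\sum_{j=1}^r\frac1{j!}\big((x\partial_x)^j\psi_L\big)\,p^{(j)}(y,x\partial_x)w .
\]
The $j$-th coefficient is $O(L^{-j})$ and is supported in $e^{-2L}\le x\le e^{-L}$. There $S$ moves supports by less than $L^{-r}$, so only points $y$ within $2L^{-r}$ of $Y_0$ matter. At such points the zeros $s$ of $p$ satisfy $|\Re s|\le C/L$ by \eqref{NearAxis}. The Volterra inverse of $x\partial_x-s$ on $L^2([e^{-2L},1],dx/x)$ therefore has norm $O(L)$. Now $p^{(j)}(y,x\partial_x)w$ is a sum of products of $j$ such inverses applied to $f$, so its norm on that interval is at most $CL^j\|f(y)\|$. (This is the one-dimensional mechanism behind H\"ormander's inequality \cite{Ho1}.) Hence $Pu_L$ is bounded in $L^2_b$.

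Thus $u-u_L$ is bounded in the Hilbert space $\Dom_{\min}$ and tends to $u$ in $x^{-\nu}L^2_b$. By weak compactness $u\in\Dom_{\min}$.
\end{proof}

\begin{corollary}\label{Core}
Assume \textup{(N)}.
\begin{enumerate}
\item $\Dom_{\min}(A)$ is compactly embedded in $H$. The operator $A_{\min}$ has finite dimensional kernel and closed range, and $A_{\max}$ has closed range of codimension $\dim\ker A^\star_{\min}$.
\item $C_c^\infty(M\setminus\partial M)+\mathcal F(A)$ is a core for $A_{\max}$.
\item $\Dom_{\min}(A)=\Dom_{\max}(A)$ if and only if there is no root with $|\Re s|<\nu/2$ at any point of $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
The inclusions $\Dom_{\min}(A)\subset x^aH^m_e$, $a<\nu/2$, are continuous by the closed graph theorem. This gives (1), since $A_{\max}=(A^\star_{\min})^*$. By the theorem applied to $A^\star$, the annihilator of $\mathcal F(A)$ is $\Dom_{\min}(A^\star)$, which is (2). If the open strip contains no roots, all formal solutions satisfy condition (3) of the theorem, and (2) shows that the domains are equal. If $s$ is a root at $y_0$ in the open strip and $c(y_0)\ne0$, then $\E_sc$ violates that condition by \eqref{FormalProps}.
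\end{proof}

\begin{remark}
Theorem~\ref{DomMin} fails without (N). Suppose $0\ne k\in\Sw^{\nu/2}$ and $P_\wedge(y_0,\eta_0)k=0$. For $0\ne\chi\in C_c^\infty(\R^q)$ the sections
\[
 u_\rho=\rho^{q/4}\omega(x)\chi(\rho^{1/2}(y-y_0))e^{i\rho y\cdot\eta_0}\kappa_\rho k
\]
lie in $\Dom_{\min}(A)$. As $\rho\to\infty$, $\|u_\rho\|_{x^aL^2_b}$ is comparable to $\rho^a$ for $a\le\nu/2$, while $\|Au_\rho\|_H=O(\rho^{(\nu-1)/2})$. So $\Dom_{\min}(A)\not\subset x^aL^2_b$ for $a$ close to $\nu/2$.
\end{remark}

\section{The trace map}\label{Trace}

\emph{In Sections \ref{Trace}--\ref{Elliptic} we assume both \textup{(N)} and \textup{(S)}.} The trace bundles $T=T^{-\nu/2,\nu/2}$ and $T^\star$ are then defined over all of $Y$, and we give them Hermitian metrics. Take $\eps$ so small that all roots are at distance greater than $3\eps$ from the lines $\Re s=\pm\nu/2$, and
\[
 \delta:=5\lceil2\nu\rceil\eps\le1/8 .
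\]

Cover $Y$ by finitely many charts over each of which $T$ is the direct sum of bundles $T_s$ as in Section~\ref{Formal}. Index these summands, for all the charts, by $\iota$, and write $U_\iota$, $s_\iota$, $T_\iota$, $\E_\iota$ for the associated objects. Let $e_\iota$ be the spectral projection onto $T_\iota$ multiplied by the element of a partition of unity that belongs to its chart. Then $\sum e_\iota=1$. Define
\[
 \E=\sum_\iota\E_\iota e_\iota:C^\infty(Y;T)\to\Dom_{\max}(A).
\]
If $c$ is a compactly supported smooth section of a local subbundle $T^{a,a'}\subset T$, then $e_\iota c=0$ unless $\Re s_\iota>a-\eps$. So \eqref{FormalProps} gives
\begin{equation}\label{Filtered}
 \E c-\omega c\in\A^{a+1/2}.
\end{equation}
The maps $\E$ and $P\E$ are differential operators on $Y$ with coefficients in $x^{-\nu/2}H^\infty_b$ and $x^{\nu/2}H^\infty_b$, respectively. Integrating over the fibers, and then by parts on $Y$, we obtain a differential operator $\beta$ from $T$ to $T^\star$ such that
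\[
 [\E c,\E^\star d]_A=(\beta c,d)_{L^2(Y)}.
\]

\begin{lemma}\label{Beta}
The operator $\beta$ has an inverse which is a differential operator.
\end{lemma}

\begin{proof}
The assertion is local. Near a given point choose regular values $-\nu/2=a_0<\dots<a_n=\nu/2$ with steps at most $1/2$. Let $c$ and $d$ be compactly supported sections of $T^{a_{l-1},a_l}$ and $T_\star^{-a_k,-a_{k-1}}$. Then $\E c\in\A^{a_{l-1}}$ and $\E^\star d\in\A^{-a_k}$, so $(\beta c,d)=0$ if $k<l$. If $k=l$, then \eqref{StepPairing} and \eqref{Filtered} give
\[
 (\beta c,d)=\ip{I\E c,d}=\ip{I(\omega c),d}.
\]
Thus $\beta$ is block triangular, and its diagonal blocks are bundle isomorphisms by Lemma~\ref{Bundle}.
\end{proof}

\begin{definition}
The \emph{trace} of $u\in\Dom_{\max}(A)$ is the distributional section $\gamma u$ of $T$ such that $(\beta\gamma u,d)=[u,\E^\star d]_A$ for all $d\in C^\infty(Y;T^\star)$.
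\end{definition}

The map $\gamma$ is continuous and $\gamma\E=1$. It is local: the restriction of $\gamma u$ to an open set of $Y$ depends only on $u$ near the fibers over that set.

\begin{proposition}\label{TraceKernel}
For $u\in\Dom_{\max}(A)$ we have $\omega u-\E\gamma u\in H^{-\infty}(U;x^{\nu/2}H^m_b)$ in every chart. Moreover
\[
 \ker\gamma=\Dom_{\min}(A)=x^{\nu/2}H^m_e,
\]
and $\Dom_{\min}(A)+\E C^\infty(Y;T)$ is dense in $\Dom_{\max}(A)$.
\end{proposition}

\begin{proof}
The distribution $\omega u-\E\gamma u$ pairs to zero with every $\E^\star d$. Apply Lemma~\ref{Step} along the subdivision in the last proof, using \eqref{Filtered} for $\E^\star$. This gives the first assertion. If $\gamma u=0$, Lemma~\ref{Tangential} with $b=\nu/2$ then gives $u\in x^{\nu/2}H^m_e$. The inclusions $x^{\nu/2}H^m_e\subset\Dom_{\min}(A)\subset\ker\gamma$ are clear. Finally, the annihilator of $\E C^\infty$ is $\ker\gamma^\star=\Dom_{\min}(A^\star)$, which proves the density.
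\end{proof}

We also need the same construction for the normal family. Let $\theta_\iota(\eta)\tau$ be given by \eqref{Frobenius} for the operator $P_\wedge(\eta)$, without the factor $\omega$. Its $k$-th term, multiplied by $\omega$, is the symbol of order $k$ of the $k$-th term of $\E_\iota$. Put $\theta=\sum\theta_\iota e_\iota$ and
\[
 \Dom_\eta=\set{u\in\Sw^{-\nu/2}:P_\wedge(\eta)u\in\Sw^{\nu/2}},\qquad
 [u,v]_\eta=\ip{P_\wedge(\eta)u,v}-\ip{u,P^\star_\wedge(\eta)v}.
\]
Lemmas~\ref{Beta} and \ref{Step} on a single fiber show that
\[
 \Dom_\eta=\Sw^{\nu/2}\oplus\omega\theta(\eta)T_y ,
\]
and that $[\cdot,\cdot]_\eta$ is nondegenerate modulo $\Sw^{\nu/2}$; compare \cite[Section 7]{GM}. Let $\gamma_\eta:\Dom_\eta\to T_y$ be the map with kernel $\Sw^{\nu/2}$ and $\gamma_\eta\omega\theta(\eta)=1$. It is computed by pairing with $\omega\theta^\star(\eta)$, so it depends smoothly on $\eta$. For $|\eta|=1$ define an isomorphism $j(\eta):T_y\to T_y^\star$ and a subspace $\Nb_\eta\subset T_y$ by
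\[
 [u,v]_\eta=(j(\eta)\gamma_\eta u,\gamma_\eta^\star v),\qquad
 \Nb_\eta=\gamma_\eta\big(\ker P_\wedge(\eta)\cap\Sw^{-\nu/2}\big).
\]
Let $\pi(\eta)$ be the orthogonal projection onto $\Nb_\eta$. Extend $j$, $\Nb$ and $\pi$ to be homogeneous of degree zero.

\begin{lemma}\label{KernelBundle}
The family $P_\wedge(\eta)$ has a smooth right inverse on $\Sw^{-\nu/2}$. Its kernels form a smooth bundle, which for $|\eta|=1$ is mapped isomorphically onto $\Nb$ by $\gamma_\eta$. The spaces $\Nb_\eta$ and $\Nb^\star_\eta$ are each other's annihilators for $j(\eta)$.
\end{lemma}

\begin{proof}
By \eqref{N} the operators \eqref{NormalFredholm} with $a=-\nu/2$ are surjective, and their kernels do not depend on $k$. Locally in $\eta$, adjoining finitely many functionals makes them invertible for all $k$ at once. This gives the smooth kernel bundle and local right inverses, which we patch together. By \eqref{N} again, $\gamma_\eta$ is injective on the kernel.

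The two kernels pair to zero. Conversely, let $u\in\Dom_\eta$ pair to zero with the kernel of $P^\star_\wedge(\eta)$ in $\Sw^{-\nu/2}$. Then $P_\wedge(\eta)u$ annihilates that kernel, so it equals $P_\wedge(\eta)u'$ for some $u'\in\Sw^{\nu/2}$. Hence $\gamma_\eta u=\gamma_\eta(u-u')\in\Nb_\eta$.
\end{proof}

\section{Poisson operators}\label{Poisson}

The following operators are a version of Schulze's potential operators \cite{Sch}. Let $\Po^{\mu,a}$ consist of the operators from sections of $T$ to sections over $(0,\infty)\times\partial M$ which, in charts, are pseudodifferential operators in $y$ of order $\mu+a'$ with values in the Hilbert space $x^{a'}H^k_b$, for all $a'\le a$ and all $k$. A smooth function $k(\eta):T_y\to\Sw^a$ on $T^*Y\setminus0$ is \emph{homogeneous} of degree $\mu$ if $k(\rho\eta)=\rho^\mu\kappa_\rho k(\eta)$. Since $\kappa_\rho$ multiplies the norm of $x^{a'}H^k_b$ by $\rho^{a'}$, such a function is a symbol for $\Po^{\mu,a}$ when $|\eta|\ge1$. Classical operators are defined by expansions in homogeneous terms of degrees $\mu,\mu-1,\dots$

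Only the ordinary calculus with values in Hilbert spaces is needed to work with these classes. Multiplication by $x$ lowers $\mu$ by one, $D_y$ raises it by one, and $x\partial_x$, $D_z$ preserve it. In particular, multiplication by $\omega$ changes an operator by an element of $\Po^{-\infty,a}$. We therefore always take values supported in $x\le1$ and regard them as sections over $M$. The operator $P$ preserves $\Po^{\mu,a}$ and its classical elements, and acts on principal symbols by $P_\wedge$. An element of $\Po^{\mu,a}$ maps $H^{\mu+a}(Y;T)$ to $x^aL^2_b$. If $K\in\Po^{\mu,a}$ and $K'\in\Po^{\mu',-a}$ are classical, with principal symbols $k$ and $k'$, then $K'^*K$ is classical of order $\mu+\mu'$ on $Y$ with principal symbol $k'^*k$. Here adjoints refer to $\ip{\cdot,\cdot}$, which is invariant under $\kappa_\rho$.

For $|\eta|=1$ let $k(\eta)\tau$ be the sum of $\omega\theta(\eta)(1-\pi(\eta))\tau$ and the null solution of $P_\wedge(\eta)$ with trace $\pi(\eta)\tau$. Then $\gamma_\eta k(\eta)=1$ and $P_\wedge k\pi=0$. Extend $k$ to be homogeneous of degree zero. Choose a classical orthogonal projection $\Pi\in\Psi^0(Y;T)$ with principal symbol $\pi$; a spectral projection of a selfadjoint quantization of $\pi$ will do.

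\begin{lemma}\label{Lift}
There is a classical $K\in\Po^{0,-\nu/2}$ with principal symbol $k$ such that $PK$ is a classical element of $\Po^{0,\nu/2}$ and $PK\Pi\in\Po^{-\infty,\nu/2}$.
\end{lemma}

\begin{proof}
Let $F'\in\Po^{0,\nu/2}$ be classical with principal symbol $P_\wedge k$. Then $F=F'(1-\Pi)$ has the same principal symbol, and $F\Pi=0$. Start with any classical $K$ with principal symbol $k$, so that $PK-F\in\Po^{-1,-\nu/2}$. Remove the homogeneous terms of the error one after another with the right inverse of Lemma~\ref{KernelBundle}, and sum asymptotically. This gives $PK-F\in\Po^{-\infty,-\nu/2}$. The Schwartz kernel of this error is a smooth function of the source point with values in $\A^{-\nu/2}$.

It remains to improve the weight. Given $a\ge-\nu/2$, choose a partition of unity $\varphi_l$ on $Y$ and numbers $a_l$, regular on the support of $\varphi_l$, with $\max(-\nu/2,a-1/2)\le a_l\le a$. For $f\in\A^a$ supported in $x\le1$, the section $u=\omega\sum\varphi_lG_{a_l}f$ lies in $\A^{-\nu/2}$ and satisfies $Pu-f\in\A^{a+1/2}$. Applying this finitely many times to the kernel of the error, we correct $K$ by an element of $\Po^{-\infty,-\nu/2}$ so that $PK-F\in\Po^{-\infty,\nu/2}$.
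\end{proof}

Let $K^\star$ be the corresponding operator for $A^\star$, and define
\begin{equation}\label{Theta}
 \Theta u=(K^\star)^*Pu-(P^\star K^\star)^*u,\qquad J=\Theta K .
\end{equation}
Thus $(\Theta u,\psi)=[u,K^\star\psi]_A$ for smooth $\psi$. The map $\Theta$ is continuous from $\Dom_{\max}(A)$ to $H^{-\nu/2}(Y;T^\star)$ and vanishes on $\Dom_{\min}(A)$. The operator $J$ is classical of order zero with principal symbol $j$, hence elliptic.

We now compare $\Theta$ with the local trace. Let $[\eta]$ be smooth and positive, and equal to $|\eta|$ for $|\eta|\ge1$. Following \cite{KM2}, put
\[
 \Lambda_t=\sum_\iota\psi_\iota\Op([\eta]^{tg})e_\iota,\qquad |t|\le1 .
\]
The $\iota$-th term is quantized in a trivialization of $T_\iota$, and $\psi_\iota\in C_c^\infty(U_\iota)$ equals $1$ near the support of $e_\iota$. By Cauchy's formula this term has order $t\Re s_\iota+\eps$. The map $e_\iota$ annihilates $T_{\iota'}$ unless $|s_\iota-s_{\iota'}|\le2\eps$. Therefore
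\begin{equation}\label{Blocks}
 e_\iota\Lambda_t\in\Psi^{t\Re s_\iota+3\eps},\quad\text{with symbol }e_\iota[\eta]^{tg}\text{ modulo one order lower.}
\end{equation}
In particular $\Lambda_{-t}\Lambda_t-1\in\Psi^{4\eps-1}$. For $\eta=\rho\hat\eta$ with $|\hat\eta|=1$ and $\rho\ge1$, define
\begin{equation}\label{nDef}
 n(\eta)=\gamma_{\hat\eta}\,\omega\,\kappa_\rho^{-1}\theta(\eta)\kappa_\rho:T_y\to T_y .
\end{equation}
This matrix measures the failure of $\theta$ to commute with dilations.

\begin{theorem}\label{SymbolV}
Let $J'$ be a parametrix of $J$. There is a pseudodifferential operator $V\equiv J'\Theta\E$ on sections of $T$ which has a pseudodifferential inverse. Moreover:
\begin{enumerate}
\item $n$ is unipotent, $n^{\pm1}\in S^\delta$, and $V\Lambda_1\in\Psi^\delta$ has symbol $n$ modulo $S^{\delta-1}$;
\item for a distribution $c$ and $t\in\R$, $Vc\in H^t$ if and only if $\Op(n)\Lambda_{-1}c\in H^t$;
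\item if no two roots in $|\Re s|<\nu/2$ at the same point differ by a positive integer, then $n=1$.
\end{enumerate}
\end{theorem}

In case (3), which always occurs when $\nu\le1$, the space $V^{-1}H^t$ is the space $H^{t-g}(Y;T)$ of \cite{KM2}.

\begin{proof}
\emph{The symbol.} Fix $\iota$ and put $a_l=\Re s_\iota+l-2\eps$. The $l$-th term of $\E_\iota$ is a differential operator of order $l$ with coefficients in $x^{a_l}H^0_b$. Since $-a_l\le\nu/2$, the operator $P^\star K^\star$ has order $-a_l$ with values in $x^{-a_l}H^0_b$. So every term of $(P^\star K^\star)^*\E_\iota$ has the same order $l-a_l=2\eps-\Re s_\iota$.

Next, $P\E_\iota$ is a sum of differential operators of order $l$ with coefficients in $x^{a_l}H^0_b$, $N<l\le2N+1$, and of a term containing $[P,\omega]$. The symbols of order $l$ add up to $\omega P_\wedge\theta_\iota$; the remainder $\tilde P$ does not contribute to them because $N\ge m$. For these $l$ we have $-a_l\le-\nu/2$, so the composition with $(K^\star)^*$ again has order $2\eps-\Re s_\iota$. The commutator term has coefficients in $x^aH^0_b$ for every $a$, so it contributes a smoothing operator. The same applies to $[P_\wedge,\omega]\theta_\iota$ on the level of symbols.

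Thus $\Theta\E_\iota$ has order $2\eps-\Re s_\iota$, and modulo one order lower its symbol is the form $[\omega\theta_\iota(\eta)\tau,k^\star(\eta)\tau^\star]_\eta$. By \eqref{Blocks}, $\Theta\E\Lambda_1$ has order $5\eps$, and modulo $S^{5\eps-1}$ its symbol is
\[
 [\omega\theta(\eta)\kappa_\rho\tau,k^\star(\eta)\tau^\star]_\eta
 =[\omega\kappa_\rho^{-1}\theta(\eta)\kappa_\rho\tau,k^\star(\hat\eta)\tau^\star]_{\hat\eta}
 =(j(\eta)n(\eta)\tau,\tau^\star).
\]
Here we used that the pairing is invariant under dilations and independent of the cutoff. So $n\in S^{5\eps}$, and with $V_0=J'\Theta\E$ the operator $V_0\Lambda_1$ has symbol $n$ modulo $S^{5\eps-1}$.

\emph{Unipotence.} Suppose all exponents of $\tau\in T_y$ have real part at least $a$. By \eqref{Frobenius},
\[
 u=\omega\kappa_\rho^{-1}\theta(\eta)\kappa_\rho\tau-\omega\theta(\hat\eta)\tau\in\Sw^{a+1/2}.
\]
Its trace is $\tau'=(n-1)\tau$. If $\tau'\ne0$, let $a'$ be the least real part of its exponents. Then $\omega\tau'\notin\Sw^{a'}$, whereas $\omega\theta(\hat\eta)\tau'-\omega\tau'$ and $u-\omega\theta(\hat\eta)\tau'$ lie in $\Sw^{a'}$. Hence $u\notin\Sw^{a'}$, and $a'>a+1/2$. It follows that $(n-1)^{\lceil2\nu\rceil}=0$ and $n^{-1}\in S^\delta$.

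\emph{Invertibility.} Consider the two families $X_t=\Lambda_t$ and $X_t=1-t+tV_0\Lambda_1$, $0\le t\le1$. Let $X_t'=\Lambda_{-t}$ and $X'_t=\Op((1-t+tn)^{-1})$, respectively. In both cases $1-X_t'X_t$ and $1-X_tX_t'$ are continuous families in $\Psi^{-1/2}$. So $X_t$ has a two-sided pseudodifferential parametrix and is Fredholm on $C^\infty(Y;T)$. For large $l$ the Calder\'on--Fedosov formula gives
\[
 \Ind X_t=\Tr(1-X_t'X_t)^l-\Tr(1-X_tX_t')^l .
\]
This is continuous in $t$ and zero at $t=0$. Consequently $V_0$ has a two-sided parametrix and index zero. Adding a smoothing operator of finite rank makes it invertible, and the inverse differs from the parametrix by a smoothing operator. This defines $V$ and proves (1). It also shows that
\[
 \Op(n)\Lambda_{-1}V^{-1}-1\in\Psi^{3\delta-1},
\]
which gives (2).

\emph{The nonresonant case.} Suppose $s_\iota+l$, $l\ge1$, is a root at the center of $U_\iota$. Under the hypothesis of (3) its real part exceeds $\nu/2+3\eps$, so the terms of $\omega\theta_\iota$ with index at least $l$ lie in $\Sw^{\nu/2}$. Each remaining term has the form $\oint x^{\zeta+k}h_k(\eta,\zeta)v_0(\zeta)\,d\zeta$, with $h_k$ holomorphic in the disc and homogeneous of degree $k$ in $\eta$. Replacing $\tau$ by $\kappa_\rho\tau$ replaces $v_0$ by $\rho^\zeta v_0$ plus a holomorphic function. Hence $\omega\kappa_\rho^{-1}\theta(\eta)\kappa_\rho=\omega\theta(\hat\eta)$ modulo $\Sw^{\nu/2}$, and $n=1$.
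\end{proof}

\section{Cauchy data and the adjoint pairing}\label{Cauchy}

Put $\Gamma=V\gamma$ and $\Gamma^\star=V^\star\gamma^\star$. We abbreviate $H^t(Y;T)$ to $H^t$, with norm $\|\cdot\|_t$, and define the Hilbert space
\[
 H_A=\set{u\in\Dom_{\max}(A):\Gamma u\in H^{\nu/2}}.
\]

\begin{theorem}\label{Main}
Let $A\in x^{-\nu}\diff^m_e$ be elliptic and satisfy \textup{(N)} and \textup{(S)}.
\begin{enumerate}
\item There is a classical orthogonal projection $C\in\Psi^0(Y;T)$ with principal symbol $\pi$ such that $\Gamma(\ker A_{\max})=CH^{-\nu/2}$.
\item $\Gamma$ induces a topological isomorphism
\[
 \mathcal E(A)\to\X=CH^{-\nu/2}\oplus(1-C)H^{\nu/2}.
\]
\item There is an invertible classical operator $J\in\Psi^0(Y;T,T^\star)$ with principal symbol $j$ such that $(V^\star)^*JV=\beta$, $C^\star JC=0$, and
\begin{equation}\label{Green}
 [u,v]_A=(J\Gamma u,\Gamma^\star v),\qquad u\in\Dom_{\max}(A),\ v\in\Dom_{\max}(A^\star).
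\end{equation}
\item The closed extensions of $A_{\min}$ contained in $A_{\max}$ have the domains $\Gamma^{-1}(\mathcal B)$, where $\mathcal B\subset\X$ is a closed subspace. The adjoint of such an extension is $A^\star$ with domain
\[
 \set{v\in\Dom_{\max}(A^\star):(J\phi,\Gamma^\star v)=0\text{ for all }\phi\in\mathcal B}.
\]
\item $H_A$ is dense in $\Dom_{\max}(A)$ and compactly embedded in $H$, and $A(H_A)=\rg A_{\max}$.
\end{enumerate}
\end{theorem}

For $\phi\in\X$ and $\psi\in\X^\star$, the expression $(J\phi,\psi)$ means $(J(1-C)\phi,\psi)+(JC\phi,(1-C^\star)\psi)$. Each term pairs $H^{\nu/2}$ with $H^{-\nu/2}$.

\begin{proof}
\emph{Normalization of $K$.} The operator $\gamma K=\beta^{-1}((\E^\star)^*PK-(P^\star\E^\star)^*K)$ is pseudodifferential. For smooth $\phi$ we have $K\phi-\E\gamma K\phi\in\ker\gamma=\Dom_{\min}(A)$. Hence $J=\Theta\E\gamma K$, and so $\Gamma K\equiv1$. Replace $K$ by $K+\E V^{-1}(1-\Gamma K)$. This preserves the properties in Lemma~\ref{Lift} and gives
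\[
 \Gamma K=1 .
\]
Do the same for $K^\star$, keep $V$ and $V^\star$ fixed, and let $\Theta$ and $J$ be given by \eqref{Theta} for the new operators.

If $u\in\Dom_{\min}(A)+\E C^\infty$, then $u-K\Gamma u\in\Dom_{\min}(A)$, and likewise for $A^\star$. So \eqref{Green} holds on these dense subspaces. This says that $(V^\star)^*JV=\beta$, and hence $J$ is invertible. It also gives $\Theta=J\Gamma$, first on the dense subspace and then on $\Dom_{\max}(A)$. In particular $\Gamma$ is continuous into $H^{-\nu/2}$.

\emph{The range of $\Gamma$.} By Lemma~\ref{Lift},
\[
 \Pi^\star J\Pi=\Pi^\star(K^\star)^*PK\Pi-(P^\star K^\star\Pi^\star)^*K\Pi\equiv0 .
\]
By Lemma~\ref{KernelBundle} the kernel of $\pi^\star j$ is $\Nb$. So the column with entries $\Pi^\star J$ and $\Pi$ has injective symbol and a left parametrix $(R_1,R_2)$. Multiplying $R_1\Pi^\star J+R_2\Pi\equiv1$ on the right by $1-\Pi$ gives $R_1\Pi^\star J\equiv1-\Pi$. Now apply $R_1\Pi^\star$ to $J\Gamma u=\Theta u$ and use $P^\star K^\star\Pi^\star\in\Po^{-\infty,\nu/2}$. The result is
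\begin{equation}\label{Gain}
 (1-\Pi)\Gamma u=R_1\Pi^\star(K^\star)^*Pu+Ru,
\end{equation}
with $R:\Dom_{\max}(A)\to C^\infty(Y;T)$ continuous. The first term lies in $H^{\nu/2}$ because $Pu\in x^{\nu/2}L^2_b$. Hence $\Gamma$ maps continuously into
\[
 \X'=\Pi H^{-\nu/2}\oplus(1-\Pi)H^{\nu/2}.
\]
By Lemma~\ref{Lift}, $K$ maps $\X'$ continuously into $\Dom_{\max}(A)$. Since $\Gamma K=1$ and $\ker\Gamma=\Dom_{\min}(A)$, we get $\mathcal E(A)\cong\X'$.

\emph{The space $H_A$.} We now have $H_A=\Dom_{\min}(A)\oplus KH^{\nu/2}$, which is dense in $\Dom_{\max}(A)$. Its inclusion in $H$ is compact by Corollary~\ref{Core}, because $K:H^{-\nu/2}\to H$ is bounded. The map
\[
 H_A\oplus H^{-\nu/2}\ni(u,\phi)\mapsto Au+AK\Pi\phi
\]
is onto the closed space $\rg A_{\max}$, and its second summand is compact. So $A(H_A)$ is closed. It is also dense in $\rg A_{\max}$, and (5) follows.

\emph{The projection.} Let $\mathcal C=\Gamma(\ker A_{\max})$. It is closed in $\X'$, since its preimage is $A_{\max}^{-1}(\rg A_{\min})$. By \eqref{Gain} and the open mapping theorem, $\|(1-\Pi)\phi\|_t\le C_t\|\phi\|_{\X'}$ for $\phi\in\mathcal C$ and all $t$. Taking $t>\nu/2$ and absorbing the $H^{\nu/2}$ norm by interpolation, we obtain
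\begin{equation}\label{Cal1}
 \|(1-\Pi)\phi\|_t\le C_t\|\phi\|_{-\nu/2},\qquad\phi\in\mathcal C .
\end{equation}
Thus $\mathcal C$ is closed in $H^{-\nu/2}$. Let $C$ be the orthogonal projection of $H^0$ onto $\mathcal C\cap H^0$. By \eqref{Cal1}, $(1-\Pi)C$ maps $H^0$ to every $H^t$.

Given $\phi\in H^0$, use (5) to choose $u\in H_A$ with $Au=AK\Pi\phi$ and $\|u\|_{H_A}$ bounded by a constant times $\|AK\Pi\phi\|_H$. Then $\Pi\phi-\Gamma u\in\mathcal C\cap H^0$, and therefore
\[
 \|(1-C)\Pi\phi\|_0\le\|\Gamma u\|_0\le C_t\|\phi\|_{-t}\quad\text{for all }t .
\]
By duality $\Pi(1-C)$ maps $H^0$ to every $H^t$. So does $C-\Pi=(1-\Pi)C-\Pi(1-C)$. This operator is selfadjoint, so by duality and interpolation it maps $H^{-t}$ to $H^t$ for all $t$. Hence $C\equiv\Pi$ and $\X=\X'$.

As $\mathcal C$ is closed, it contains $CH^{-\nu/2}$. If $\phi\in\mathcal C$, then $(1-C)\phi$ lies in $\mathcal C$, is smooth by \eqref{Cal1}, and is annihilated by $C$. So it vanishes. This proves (1) and (2).

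Finally, $C^\star JC=0$ because $[\cdot,\cdot]_A$ vanishes on pairs of null solutions. Both sides of \eqref{Green} are therefore continuous, and (3) follows by density. Part (4) follows from (2) and (3).
\end{proof}

The space $H_A$ does not depend on the choices made in the construction of $\Gamma$:

\begin{proposition}
$H_A$ is the sum of $\Dom_{\min}(A)$ and the space of those $u\in\Dom_{\max}(A)$ for which $\omega u\in H^\nu_{\mathrm{loc}}(U;x^{-\nu/2}H^0_b)$ in every chart. If $\nu\le m$, the second space contains the first.
\end{proposition}

\begin{proof}
The elements of $KH^{\nu/2}$ have the stated regularity, because $K$ has order $-\nu/2$ with values in $x^{-\nu/2}H^0_b$. Conversely, if $u$ has it, then $J\Gamma u=\Theta(\omega u)\in H^{\nu/2}$, because $P^\star K^\star$ has order $\nu/2$ with values in $x^{\nu/2}H^0_b$. The last assertion follows from $(x\ip\eta)^\nu\le\ip{x\eta}^m$ for $x\le1$.
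\end{proof}

For a regular elliptic operator $H_A$ is thus the usual Sobolev space of order $m$, up to the normalization of the weight.

\section{Elliptic boundary conditions}\label{Elliptic}

Fix $0\le1-\varrho\le\varrho'<\varrho$. A \emph{boundary condition} consists of a Hermitian bundle $G\to Y$ and operators $B\in\Psi^0_{\varrho,\varrho'}(Y;T,G)$ and $Q\in\Psi^0_{\varrho,\varrho'}(Y;G)$ with $Q^2=Q$ and $QB=B$. As in \cite{KM3}, the projection $Q$ allows for conditions of Atiyah--Patodi--Singer type; $Q=1$ is the classical case. The symbols $\mathfrak b$ and $\mathfrak q$ are defined modulo negative order, and we choose them so that $\mathfrak q^2=\mathfrak q$ and $\mathfrak q\mathfrak b=\mathfrak b$ for large $\eta$.

\begin{definition}
The boundary condition is \emph{elliptic} if $\mathfrak b(\eta):\Nb_\eta\to\rg\mathfrak q(\eta)$ is bijective for large $\eta$, with uniformly bounded inverse.
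\end{definition}

For homogeneous principal symbols this just asks for bijectivity, which is the Shapiro--Lopatinskii condition.

\begin{theorem}\label{Fredholm}
Assume \textup{(N)} and \textup{(S)}. The operator
\[
 (A,B\Gamma):H_A\to H\oplus QH^{\nu/2}(Y;G)
\]
is Fredholm if and only if the boundary condition is elliptic. In that case:
\begin{enumerate}
\item its index is
\[
 \Ind\big(B:CH^{\nu/2}\to QH^{\nu/2}\big)+\dim\ker A_{\min}-\dim\ker A^\star_{\min};
\]
\item every $u\in\Dom_{\max}(A)$ with $B\Gamma u\in H^{\nu/2}$ belongs to $H_A$;
\item the restriction $A_B$ of $A_{\max}$ to $\ker B\Gamma$ is closed and Fredholm, and its adjoint is the restriction of $A^\star_{\max}$ defined by an elliptic boundary condition.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{Main}, $A$ maps $H_A$ onto a closed subspace of codimension $\dim\ker A^\star_{\min}$. Also, $\Gamma$ maps $H_A\cap\ker A_{\max}$ onto $CH^{\nu/2}$ with kernel $\ker A_{\min}$. So $(A,B\Gamma)$ is Fredholm exactly when $B:CH^{\nu/2}\to QH^{\nu/2}$ is, and then (1) holds.

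An operator in $\Psi^0_{\varrho,\varrho'}$ has finite dimensional kernel and closed range on a Sobolev space if and only if its symbol is uniformly bounded below for large $\eta$, and it then has a left parametrix; see \cite{Ho2}. Now $B:CH^{\nu/2}\to QH^{\nu/2}$ has finite dimensional kernel and closed range exactly when the column with entries $BC$ and $1-C$ does. It has finite dimensional cokernel exactly when the row $(BC,1-Q)$ does. Applying the criterion to the column and to the adjoint of the row gives precisely the ellipticity condition.

In (2), the column maps $\Gamma u\in\X$ into $H^{\nu/2}$, and its left parametrix gives $\Gamma u\in H^{\nu/2}$.

The operator $A_B$ is closed because $\Gamma$ is continuous. Its domain lies in $H_A$ by (2), so it is Fredholm. To find its adjoint, note that $E=BB^*+(1-Q)^*(1-Q)$ is selfadjoint and elliptic, and preserves $\rg Q$ and its orthogonal complement. If $E^+$ is its generalized inverse, then $Q'=1-B^*E^+B\in\Psi^0_{\varrho,\varrho'}$ is the orthogonal projection onto $\ker B$. Its symbol projects onto $\ker\mathfrak b$. By Theorem~\ref{Main} the adjoint of $A_B$ is defined by $Q'J^*\Gamma^\star v=0$.

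By ellipticity $T_y=\ker\mathfrak b(\eta)\oplus\Nb_\eta$, with uniformly bounded projections. By Lemma~\ref{KernelBundle}, $j$ therefore pairs $\ker\mathfrak b$ with $\Nb^\star$ in a uniformly nondegenerate way. This is the ellipticity of the boundary condition $(Q'J^*,Q')$.
\end{proof}

\begin{remark}
A condition $B'\gamma u$ on the local trace corresponds to $B=B'V^{-1}$, and Theorem~\ref{SymbolV} allows one to test it on symbols. Suppose that, after a reduction of orders in $G$, the operator $B'\Lambda_1$ lies in $\Psi^\delta$ and has symbol $\mathfrak b'$. Then $B\in\Psi^{2\delta}$ has symbol $\mathfrak b=\mathfrak b'n^{-1}$ modulo negative order. If $\mathfrak b$ is bounded, the interpolation inequalities for derivatives place $B$ in $\Psi^0_{\varrho,1-\varrho}$ for every $1/2<\varrho<1$, and Theorem~\ref{Fredholm} applies.
\end{remark}

\section{Applications and examples}\label{Examples}

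Our first application needs no semiboundedness.

\begin{corollary}\label{Selfadjoint}
Every symmetric elliptic $A\in x^{-\nu}\diff^m_e$ satisfying \textup{(N)} and \textup{(S)} has a selfadjoint extension with compact resolvent that is defined by an elliptic boundary condition.
\end{corollary}

\begin{proof}
Make the same choices for $A$ and $A^\star$, so that $J^*=-J$. If $v$ pairs to zero with $\ker A_{\max}$, then $Av\in\rg A_{\min}$, so $\Gamma v\in CH^{-\nu/2}$. Hence $CH^{\nu/2}$ is its own annihilator in $H^{\nu/2}$. The classical operator $W=J(J^*J)^{-1/2}$ is unitary and satisfies $W^*JW=J$. So $WCH^{\nu/2}$ is also its own annihilator in $H^{\nu/2}$.

Take $B=Q=1-WCW^*$, and let $w=j|j|^{-1}$ be the symbol of $W$. If $\tau$ and $w\tau$ both lie in $\Nb_\eta$, then $0=(j\tau,w\tau)=(|j|\tau,\tau)$, so $\tau=0$. By Lemma~\ref{KernelBundle}, $\Nb$ has half the rank of $T$. Thus the condition is elliptic. By Theorem~\ref{Fredholm} the domains of $A_B$ and its adjoint lie in $H_A$. They therefore coincide, and they are compactly embedded in $H$.
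\end{proof}

\begin{example}
Let $\Delta$ be the Hodge Laplacian of a metric $dx^2+x^2g_Z(y)+g_Y$, with an arbitrary smooth family $g_Z(y)$, and let $A=\Delta^k$. The normal family of $A$ is $(\Delta_y^\wedge+|\eta|^2)^k$, where $\Delta_y^\wedge$ is the Hodge Laplacian of the cone over $(Z,g_Z(y))$, acting on forms with values in the exterior algebra of $T_y^*Y$. It is bounded below by $|\eta|^{2k}$ on test sections, so (N) holds. Theorem~\ref{DomMin} and Corollary~\ref{Core} thus apply to every such metric. The roots move with the eigenvalues of $g_Z(y)$, and Theorems~\ref{Main} and \ref{Fredholm} apply as long as they avoid the two critical lines.
\end{example}

\begin{example}\label{Resonance}
Let $M$ be a disc and $Y=\partial M$. Let $A$ be an elliptic operator that near the boundary equals
\[
 \partial_x^2+\partial_y^2+\lambda x^{-1}\partial_y,\qquad 0\ne\lambda\in\R,
\]
acting in $L^2(dx\,dy)$. Here $\nu=m=2$. The exponents are $0$ and $1$; after normalization they become $-1/2$ and $1/2$, so (S) holds. If $u$ is a null solution of the normal family in its minimal domain, multiplying the equation by $\bar u$, integrating, and taking real parts gives $\|u'\|^2+\eta^2\|u\|^2=0$. The same is true for the adjoint, so (N) holds.

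Formula \eqref{Frobenius} shows that $\gamma u=(c_0,c_1)$ is determined by the weak expansion
\[
 u\sim c_0-\lambda c_0'\,x(\log x-1)+c_1x,
\]
and \eqref{nDef} gives
\[
 n(\eta)=\begin{pmatrix}1&0\\ i\lambda\operatorname{sgn}(\eta)\log|\eta|&1\end{pmatrix}.
\]
By Theorem~\ref{SymbolV},
\[
 \gamma(H_A)=\set{(c_0,c_1):c_0\in H^{3/2},\ c_1+\lambda\log\ip{D_y}\,c_0'\in H^{1/2}}.
\]
The space suggested by the first order theory is $H^{3/2}\oplus H^{1/2}$, and neither space contains the other.

No differential change of the trace removes the logarithm. Suppose a matrix $(M_{kl})_{k,l=0,1}$ of differential operators maps $\gamma(H_A)$ into $H^{3/2}\oplus H^{1/2}$. Testing on $c_0=0$ shows that $M_{01}=0$ and that $M_{11}$ is a function. Then $M_{10}-\lambda M_{11}\log\ip{D_y}\partial_y$ maps $H^{3/2}$ to $H^{1/2}$, which forces $M_{11}=0$. So the matrix is not injective.
\end{example}

\end{document}
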